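\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\E}{\mathcal E}
\newcommand{\Ec}{\mathcal E^{c}}
\newcommand{\Ej}{\mathcal E^{j}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lt}{\mathrm L^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{The Beurling--Deny decomposition for non-bilinear Dirichlet forms}
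\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every non-bilinear Dirichlet form in the sense of Cipriani and Grillo is the sum of two convex functionals, one strongly local and one purely non-local, and that this decomposition is unique up to a linear term. No topology, homogeneity, differentiability or growth condition is assumed. This answers a question of Brigati and Hartarsky. For symmetric forms, the local part of the energy of $u$ is the limit of the energies of finer and finer foldings of $u$. For regular symmetric forms, we represent the local part by energy measures, and by an integral functional of the gradient in the Euclidean case. We then show that the non-local part is given by a jump integral and a killing integral if and only if the form has no three-body interaction. The main tool is an identity for the energy of sorted families of functions.
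\end{abstract}

\section{Introduction}
\subsection{Setting}
\subsubsection{Bilinear Dirichlet forms}
Let $\E$ be the quadratic form of a regular bilinear Dirichlet form over a locally compact space $X$. The formula of Beurling and Deny \cite{BD}, \cite[Theorem 3.2.1]{FOT} states that
\begin{equation}\label{eq:classical}
\E(u)=\Ec(u)+\frac12\iint_{x\ne y}(u(x)-u(y))^2J(\mathrm dx,\mathrm dy)+\int u^2\dd\kappa
\end{equation}
for all $u\in C_c(X)$ of finite energy. The form $\Ec$ is strongly local, and $\Ec$, $J$, $\kappa$ are unique. They describe the diffusion, the jumps and the killing of the associated Markov process.

\subsubsection{Non-bilinear Dirichlet forms}
Let $(X,m)$ be a $\sigma$-finite measure space and write $\Lt=\Lt(X,m)$. Following Cipriani and Grillo \cite{CG}, a proper, convex, l.s.c.\ functional $\E:\Lt\to[0,\infty]$ is a \emph{non-bilinear Dirichlet form} if its gradient flow preserves order and contracts the $\mathrm L^\infty$ distance. Recall that a normal contraction is a $1$-Lipschitz map $\R\to\R$ fixing $0$. A proper l.s.c.\ functional $\E:\Lt\to[0,\infty]$ is a non-bilinear Dirichlet form if and only if
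\begin{equation}\label{eq:BP}
\E\big(u-p(u-v)\big)+\E\big(v+p(u-v)\big)\le\E(u)+\E(v)
\end{equation}
for all $u,v\in\Lt$ and all non-decreasing normal contractions $p$, see \cite{BP}, \cite[Theorem 2.39]{Claus} and \cite[Theorem 1]{Puchert}. We call $\E$ \emph{symmetric} if $\E(-u)=\E(u)$ for all $u$. Symmetric forms have the \emph{normal contraction property}: $\E(\phi(u))\le\E(u)$ for every normal contraction $\phi$, see \cite[Theorem 1.2]{BH} and \cite{Puchert}.

Throughout the paper $\E$ is a non-bilinear Dirichlet form with $\E(0)=0$. This is only a normalisation, since any form can be replaced by $\E(u_0+\cdot)-\E(u_0)-\langle\xi,\cdot\rangle$ with $\xi\in\partial\E(u_0)$. We set
\[D=\{\E<\infty\},\qquad D_b=D\cap\mathrm L^\infty.\]
These sets are convex, but they need not be vector spaces.

\begin{defn}
A real functional $F$ on $D$, or on $D_b$, is \emph{submodular} if
\begin{equation}\label{eq:sub}
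F\big(u\wedge(v+\alpha)\big)+F\big((u-\alpha)\vee v\big)\le F(u)+F(v)
\end{equation}
for all $u,v$ and all $\alpha\ge0$. It is \emph{strongly local} if equality always holds. A convex functional $F$ is \emph{purely non-local} if every convex strongly local $L:D_b\to\R$ such that $F-L$ is convex on $D_b$ is affine.
\end{defn}

Taking $p(t)=(t-\alpha)^+$ in \eqref{eq:BP} shows that $\E$ is submodular. For a bilinear form, equality in \eqref{eq:sub} says that $(h-\alpha)^+$ and $h\wedge\alpha$ are orthogonal, where $h=u-v$. This is the usual way of expressing strong locality without a topology.

\subsection{Background}
\subsubsection{Bilinear setting}
Formula \eqref{eq:classical} is the starting point of the calculus of Dirichlet forms. Le Jan \cite{LeJan} developed the calculus of the energy measures of $\Ec$, and on open subsets of $\R^d$ the local part is an integral of a quadratic function of the gradient \cite[Theorem 3.2.3]{FOT}. The classical proofs first obtain $J$ from the Riesz representation theorem and then define $\Ec$ as what is left. Bilinearity is therefore used from the first step.

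\subsubsection{Non-bilinear setting}
Brigati and Hartarsky \cite[Section 4]{BH} asked for an analogue of \eqref{eq:classical} for non-bilinear forms, and expected the normal contraction property to play a role in it. Since then, contraction criteria \cite{Puchert}, calculus rules \cite{Brigati} and characterisations of locality \cite{BDS} have been developed. Sasaya \cite{Sasaya} constructed energy measures for $p$-homogeneous forms which are assumed to be strongly local and to satisfy Clarkson's inequalities. In the study of mixed local and non-local $p$-energies, a decomposition is part of the definition \cite{CY}. A Beurling--Deny formula is known for Sobolev--Bregman forms \cite{GK}, which are derived from a linear semigroup. To our knowledge, no decomposition theorem was available for general non-bilinear forms, even homogeneous ones.

There is a known obstruction. Braides and Dal Maso \cite{BDM} showed that $\Gamma$-limits of convex non-local functionals need not be the sum of a local term and a double integral. In general there is no jump measure to start from.

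\paragraph{Examples} The following three symmetric forms show what a general theorem has to allow for.

\begin{ex}\label{ex:osc}
On $X=\{1,2,3,4\}$ let $\E(u)=\max u-\min u$. Its third difference at $0$ in the directions $\mathbf 1_{\{1\}},\mathbf 1_{\{2\}},\mathbf 1_{\{3\}}$ equals $1$. Hence $\E$ is not a sum of functions of two variables.
\end{ex}

\begin{ex}\label{ex:tv}
Let $\E$ be the total variation on $\Lt(\R)$. It is an integral functional of the derivative on smooth functions. Yet \eqref{eq:sub} is strict for $\alpha=0$ and the indicators of two adjacent intervals.
\end{ex}

\begin{ex}\label{ex:string}
Let $X$ consist of two copies of $[0,1]$, and set
\[\E(u_0,u_1)=\inf\Big\{\int_0^1|\eta'|^2\dd x:\ |\eta-u_0|\le1,\ |\eta-u_1|\le 1\Big\}.\]
This form vanishes when $\|u\|_\infty\le1$. On the face $\{u_0-u_1=2\}$ of its domain it is the classical Dirichlet integral. Thus a form can be local along the boundary of its domain without having a local summand.
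\end{ex}

\subsection{Main results}
A \emph{decomposition} of $\E$ is a pair of convex submodular functionals $\Ec,\Ej:D\to[0,\infty)$ such that
\[\E=\Ec+\Ej\quad\text{on }D,\]
where $\Ec$ is strongly local and $\Ej$ is purely non-local. As usual, killing is regarded as a jump to a cemetery point, so it is included in $\Ej$.

\begin{thm}\label{th:main}
Every non-bilinear Dirichlet form with $\E(0)=0$ admits a decomposition. The local parts of any two decompositions differ on $D_b$ by a linear functional, and each decomposition is determined by its restriction to $D_b$. Moreover, $\Ec$ is the largest local summand of $\E$: if $L:D_b\to\R$ is convex and strongly local, and $\E-L$ is convex, then $\Ec-L$ is convex.
\end{thm}

The linear ambiguity is natural, as a term $\int b\cdot\nabla u=-\int u\operatorname{div}b$ can be placed in either part. Symmetry removes it and leads to a formula. For $n\in\Z$, consider the normal contraction
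\[\sigma_n(t)=\dist(t,2^{-n}\Z).\]

\begin{thm}\label{th:sym}
If $\E$ is symmetric, then exactly one decomposition has symmetric parts. It is given by the non-increasing limit
\begin{equation}\label{eq:formula}
\Ec(u)=\lim_{n\to\infty}\E(\sigma_n(u)),\qquad u\in D,
\end{equation}
and $\Ej(\sigma_n(u))\to0$ for all $u\in D$. Furthermore, if $w\pm a\in tD_b$ for some $t\in(0,1)$, then
\begin{equation}\label{eq:blind}
\lim_{n\to\infty}\Big(\Ej(w+\sigma_n(a))+\Ej(w-\sigma_n(a))\Big)=2\Ej(w).
\end{equation}
\end{thm}

Thus the local part is the energy that survives folding, and the non-local part does not see fine foldings. In Example~\ref{ex:tv}, the chain rule for functions of bounded variation shows that $\Ec(u)$ is the mass of the diffuse part of the derivative and $\Ej(u)$ is the sum of the sizes of the jumps of $u$. In Example~\ref{ex:string} we have $\Ec=0$, and the choice $w=(1,-1)$, $a=(x,x)$ shows that \eqref{eq:blind} fails for $t=1$.

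We next turn to integral representations. Let $X$ be a locally compact separable metric space and $m$ a Radon measure of full support. We call $\E$ \emph{regular} if the vector space
\[\cC=\{u\in C_c(X):\E(\lambda u)<\infty\text{ for all }\lambda\in\R\}\]
is uniformly dense in $C_c(X)$. An \emph{integrand} is a non-negative real Borel function which is convex and even in its last argument and vanishes when that argument is $0$.

\begin{thm}\label{th:local}
Let $\E$ be symmetric and regular. There is a unique family $(\mu_u)_{u\in\cC}$ of Borel measures on $X$ such that $\mu_u(X)=\Ec(u)$, the map $u\mapsto\mu_u(A)$ is convex and symmetric for every Borel set $A$, and $\mu_u=\mu_v$ on $\{u-v=c\}$ for every $c\in\R$.

If $X$ is an open subset of $\R^d$ and $C_c^\infty(X)\subset D$, then there are a finite measure $\mu$ and an integrand $\Psi$ such that
\[\Ec(u)=\int_X\Psi(x,\nabla u(x))\,\mu(\mathrm dx),\qquad u\in C_c^\infty(X).\]
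\end{thm}

Write $\Delta_u\E(w)=\E(w+u)-\E(w)$. We say that $\E$ has \emph{no three-body interaction} if
\begin{equation}\label{eq:three}
\Delta_{u_1}\Delta_{u_2}\Delta_{u_3}\E(w)=0
\end{equation}
whenever $w,u_1,u_2,u_3\in\cC$, the supports of $u_1$ and $u_2$ are disjoint, and $u_3$ is constant on a neighbourhood of their union.

\begin{thm}\label{th:jump}
Let $\E$ be symmetric and regular.
\begin{enumerate}
\item $\Ej$ vanishes on $\cC$ if and only if $\E(u+v)=\E(u)+\E(v)$ for all $u,v\in\cC$ with $v$ constant on a neighbourhood of $\supp u$.
\item $\E$ has no three-body interaction if and only if there are finite measures $J,\kappa$ and integrands $\psi,\psi_0$, with $J$ and $\psi$ symmetric in $(x,y)$, such that for all $u\in\cC$
\begin{multline}\label{eq:BD}
\E(u)=\Ec(u)+\frac12\iint_{x\ne y}\psi\big(x,y,u(x)-u(y)\big)J(\mathrm dx,\mathrm dy)\\
+\int\psi_0(x,u(x))\,\kappa(\mathrm dx).
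\end{multline}
In that case the measures $\psi(\cdot,\cdot,r)J$ and $\psi_0(\cdot,r)\kappa$ are unique for each $r$.
\end{enumerate}
\end{thm}

If $\E$ is $p$-homogeneous, uniqueness allows us to take $\psi=\psi_0=|r|^p$, with $\sigma$-finite $J$ and $\kappa$. All third differences of a quadratic form vanish, so \eqref{eq:classical} is a special case. Example~\ref{ex:osc} shows that \eqref{eq:three} is not automatic.

Our proof reverses the classical order and constructs the local part first. Take finitely many functions, add many constants to each of them, and sort the resulting family pointwise. Sorting preserves the total energy of a strongly local functional, while the sorted functions become uniformly close to translates of the average of the initial ones. One therefore expects the lowest mean energy obtained in this way to be the average of $\Ec$ plus $\Ej$ of the average. Proposition~\ref{prop:exchange} is the identity needed to turn this expectation into a definition of $\Ec$.

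\subsection{Plan of the paper}
Section~\ref{sec:mixing} studies sorting and proves Proposition~\ref{prop:exchange}. Theorems~\ref{th:main} and~\ref{th:sym} are deduced in Section~\ref{sec:decomposition}, and Theorems~\ref{th:local} and~\ref{th:jump} in Section~\ref{sec:integral}. Section~\ref{sec:future} lists some remaining questions.

\section{The mixing energy}\label{sec:mixing}
\subsection{Preliminaries}
We add an atom $\partial$ to $X$ and extend each $u\in\Lt$ to $X_\partial=X\cup\{\partial\}$ by $u(\partial)=0$. For $A\subset\Lt$, let $\widehat A=A+\R$, a set of functions on $X_\partial$. Put $\pi f=f-f(\partial)$, and extend any functional $F$ from $A$ to $\widehat A$ by $F(f)=F(\pi f)$. Then \eqref{eq:sub} becomes
\[F(f\vee g)+F(f\wedge g)\le F(f)+F(g).\]
On finite sets, this is the passage from $\mathrm L^\natural$-convex to $\mathrm L$-convex functions \cite{Murota}. In particular, $\widehat D$ and $\widehat D_b$ are convex lattices containing the constants. For $a\le b$ we write $\med(a,v,b)=(v\vee a)\wedge b$.

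We will use the following observation several times:
\begin{equation}\label{eq:sum}
\begin{gathered}
\text{if }\limsup a_n\le a,\ \ \limsup b_n\le b\ \text{ and }\ \liminf(a_n+b_n)\ge a+b,\\
\text{then }a_n\to a\text{ and }b_n\to b.
\end{gathered}
\end{equation}
The same holds with all inequalities reversed and upper and lower limits exchanged.

In this section $F:\Lt\to[0,\infty]$ is convex and l.s.c., and it is finite and submodular on $D_b$.

\begin{lem}\label{lem:cont}
Let $T$ be an expression in $k$ variables built from $\vee$ and $\wedge$, and let $f_1,\dots,f_k\in\widehat D_b$. Then $c\mapsto F(T(f_1+c_1,\dots,f_k+c_k))$ is continuous on $\R^k$.
\end{lem}
\begin{proof}
Write $f_n\rightsquigarrow f$ if $\|f_n-f\|_\infty\to0$, the functions $\pi f_n$ are dominated in $\Lt$, and $F(f_n)\to F(f)$. It suffices to show that $\vee$ and $\wedge$ preserve this convergence in $\widehat D_b$. They clearly preserve the first two conditions, which imply $\pi f_n\to\pi f$ in $\Lt$.

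Let $f_n\rightsquigarrow f$ and $g_n\rightsquigarrow g$. If $f$ and $g$ are comparable, then
\[\limsup\big(F(f_n\vee g_n)+F(f_n\wedge g_n)\big)\le F(f)+F(g)=F(f\vee g)+F(f\wedge g),\]
and we conclude by lower semicontinuity and \eqref{eq:sum}. In general, put $\eps_n=\|f_n-f\|_\infty\vee\|g_n-g\|_\infty$. Then
\[f_n\vee g_n=\big(((f\vee g)-\eps_n)\vee f_n\big)\vee g_n,\]
and in each of the two outer maxima the limits are comparable. Minima are treated in the same way.
\end{proof}

\subsection{Sorting}
A \emph{family} is a finitely supported non-negative measure $P=\sum_i\lambda_i\delta_{f_i}$ on $\widehat D_b$. Its mass is denoted by $|P|$. For $t\in(0,|P|]$, its \emph{quantile} is
\begin{equation}\label{eq:quantile}
Q_t^P=\min\Big\{\max_{i\in A}f_i:\ \sum_{i\in A}\lambda_i\ge t\Big\}\in\widehat D_b,
\end{equation}
the operations being pointwise. Thus $Q_t^P(x)\le r$ if and only if $P\{f:f(x)\le r\}\ge t$. The \emph{sorted family} $P^*$ is the image of Lebesgue measure under $t\mapsto Q_t^P$. It is the only family with totally ordered support which gives $f(x)$ the same law as $P$ does, for almost every $x\in X_\partial$. We set
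\[S(P)=\int F\dd P^*.\]
The functional $S$ is positively homogeneous and is unchanged when the same constant is added to all atoms. In finite dimension it is the extension of a submodular function studied by Bach \cite{Bach}, and the first inequality below goes back to Lorentz \cite{Lorentz}.

\begin{lem}\label{lem:sort}
We have $S(P)\le\int F\dd P$ and $S(P+P')\le S(P)+S(P')$. Moreover, $S(\sum_i\lambda_i\delta_{f_i+c_i})$ is continuous in $(c_i)$.
\end{lem}
\begin{proof}
If all weights equal $1$, with repetitions allowed, one passes from $P$ to $P^*$ by finitely many replacements of a pair $(f,g)$ by $(f\wedge g,f\vee g)$. The first inequality then follows from submodularity. It extends to rational weights by homogeneity, and to all weights because \eqref{eq:quantile} shows that $S$ is continuous in $(\lambda_i)$. The second inequality follows, as $(P+P')^*=(P^*+P'^*)^*$. The last claim follows from Lemma~\ref{lem:cont}.
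\end{proof}

All measures on $D_b$ below are finitely supported, and $\bar\nu=\int u\,\nu(\mathrm du)$. A \emph{lift} of a non-negative measure $\nu$ is a family whose image under $\pi$ is $\nu$. The \emph{mixing energy} of $\nu$ is
\[M_F(\nu)=\inf\{S(P):P\text{ is a lift of }\nu\}.\]
It is positively homogeneous and subadditive. Since $P$ and $P^*$ have the same barycentre, Jensen's inequality gives
\begin{equation}\label{eq:bounds}
F(\bar\nu)\le M_F(\nu)\le\int F\dd\nu\qquad\text{if }|\nu|=1.
\end{equation}
For $h>0$ and a bounded interval $I$, define
\[P[h,I]=h\sum_{c\in h\Z\cap I}(P+c),\]
where $P+c$ is obtained by adding $c$ to all atoms of $P$.

\begin{lem}\label{lem:mix}
For $f,g\in\widehat D_b$ and $w\pm a\in D_b$, we have
\begin{gather}
M_F(\delta_{\pi f}+\delta_{\pi g})=M_F(\delta_{\pi(f\vee g)}+\delta_{\pi(f\wedge g)}),\label{eq:inv}\\
M_F(\delta_{w+a}+\delta_{w-a})=\lim_{n\to\infty}\big(F(w+\sigma_n(a))+F(w-\sigma_n(a))\big).\label{eq:saw}
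\end{gather}
\end{lem}
\begin{proof}
Let $P$ be a lift of $\nu$ whose atoms take values in $h_0\Z$ at $\partial$, and let $h_n=2^{-n}h_0$. We claim that, with $R$ ranging over multiples of $h_0$,
\begin{equation}\label{eq:lattice}
M_F(\nu)=\lim_{n\to\infty}\limsup_{R\to\infty}\frac1R S\big(P[h_n,(0,R]]\big).
\end{equation}
Each quotient is at least $M_F(\nu)$. Let $P'$ be another lift. By Lemma~\ref{lem:sort}, at an arbitrarily small cost we may assume that its atoms take values in $h_n\Z$ at $\partial$ for all large $n$. Let $C\in h_0\Z$ bound $|f(\partial)|$ for the atoms of $P$ and $P'$. Then $P'[h_n,(2C,R-2C]]$ gives mass at most $h_n\nu(\{u\})$ to $u+c$, and only when $c\in h_n\Z\cap(C,R-C]$. For such $c$, the family $P[h_n,(0,R]]$ gives exactly this mass to $u+c$. The difference of the two families is therefore a lift of $4C\nu$, so
\[S\big(P[h_n,(0,R]]\big)\le(R-4C)S(P')+4C\int F\dd\nu.\]
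This proves \eqref{eq:lattice}.

For \eqref{eq:inv}, we may assume $f(\partial)=0$ and $g(\partial)\in h_0\Z$. The right-hand side of \eqref{eq:lattice} is the same for $\delta_f+\delta_g$ and for $\delta_{f\vee g}+\delta_{f\wedge g}$, as these have the same laws at each point.

For \eqref{eq:saw}, take $P=\delta_{w+a}+\delta_{w-a}$ and $h=2^{-n}$. The quantity $\lfloor(r-a)/h\rfloor+\lfloor(r+a)/h\rfloor$ is even and $h$-periodic in $a$, so it is unchanged when $a$ is replaced by $\sigma_n(a)\in[0,h/2]$. Hence, away from its two ends, the sorted version of $P[h,(0,R]]$ consists of the functions $w+kh\pm\sigma_n(a)$ with $k\in\Z$, each with mass $h$. For large $R$ the two ends do not depend on $R$, up to translation. Now \eqref{eq:saw} follows from \eqref{eq:lattice}.
\end{proof}

The following is the main result of the section. It concerns a copy of $\E$ which has been moved away from the boundary of the domain, as Example~\ref{ex:string} suggests.

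\begin{prop}[Exchange identity]\label{prop:exchange}
Let $K$ be the convex hull of finitely many points of $D_b$, let $z$ belong to the relative interior of $K$, and let $\tau\in(0,1)$. Set $F(u)=\E((1-\tau)u+\tau z)$. If $\nu,\nu',\rho$ are non-negative measures on $K$ with $|\nu|=|\nu'|$ and $\bar\nu=\bar\nu'$, then
\begin{equation}\label{eq:exchange}
M_F(\nu+\rho)-M_F(\nu)=M_F(\nu'+\rho)-M_F(\nu').
\end{equation}
\end{prop}

For the rest of the section we fix such an $F$. It satisfies our standing assumptions, because $f\mapsto(1-\tau)f+\tau z$ commutes with $\vee$ and $\wedge$. Let $B_K=\max_K\E$. Choose $r\in(0,\tau)$ so small that $z_v=z+r(z-v)/(\tau-r)$ lies in $K$ for all $v\in K$, and put $s=r/(1-\tau)$. Since
\[(1-\tau)\big(g+s(g-v)\big)+\tau z=(1-\tau+r)g+(\tau-r)z_v,\]
convexity gives
\begin{equation}\label{eq:room}
F\big(g+s(g-v)\big)\le\E(g)+B_K,\qquad g\in\widehat D_b,\ v\in\widehat K.
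\end{equation}

\subsection{Inserting one function}
We show that the cost of inserting a function into a family is stable, on average, under uniform perturbations of the family. The energy of the family itself has no such stability. For $v,a,b\in\widehat D_b$ with $a\le b$, define
\[I(v;a,b)=F(v)+F(\med(a,v,b))-F(v\wedge b)-F(v\vee a).\]
In particular, $I(v;g,g)$ is the defect in the submodularity inequality for $v$ and $g$.

\begin{lem}\label{lem:I}
If $a'\le a\le b\le b'$, then $I(v;a',b')\le I(v;a,b)$. This only requires $F$ to be submodular. Moreover, there is a constant $C$ such that, for $v\in\widehat K$, $a\le b$ and $\eps>0$,
\begin{equation}\label{eq:average}
\int_\R\big(I(v+c;a,b)-I(v+c;a-\eps,b+\eps)\big)\dd c\le C\eps\big(1+\E(a)+\E(b)\big).
\end{equation}
\end{lem}
\begin{proof}
The functions $\med(a,v,b)$ and $v\vee a'$ have maximum $v\vee a$ and minimum $\med(a',v,b)$. Submodularity therefore gives $I(v;a',b)\le I(v;a,b)$. Reversing the order gives the monotonicity in $b$.

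Next, the functions $\med(a-\eps,v+c,b)$ and $a$ have maximum $\med(a,v+c,b)$ and minimum $a+y_c$, where $y_c=\med(-\eps,v-a+c,0)$. Hence
\begin{multline*}
I(v+c;a,b)-I(v+c;a-\eps,b)\\
\le\big[F(a)-F(a+y_c)\big]+\big[F((v+c+\eps)\vee a)-F((v+c)\vee a)\big].
\end{multline*}
Both brackets vanish for large $|c|$. Sum over $N$ consecutive values of $c\in c_0+\eps\Z$, covering a sufficiently large interval. The second bracket telescopes to $F(v)-F(a)\le B_K$. The functions $y_c$ add up to $v-a$ plus a constant. By convexity, used twice, and \eqref{eq:room}, the sum of the first bracket is at most
\[N\Big(F(a)-F\Big(a+\frac{v-a}N\Big)\Big)\le\frac{F(a+s(a-v))-F(a)}s\le\frac{\E(a)+B_K}s.\]
Integrating over $c_0\in[0,\eps]$ bounds the effect of lowering $a$. The same argument with the order reversed bounds the effect of raising $b$.
\end{proof}

Write $S(N\mid P)=S(P+N)-S(P)$. Two families of equal mass are \emph{$\eps$-close} if $\|Q_t^P-Q_t^{P'}\|_\infty\le\eps$ for all $t$.

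\begin{lem}\label{lem:insert}
Let $P,P'$ be $\eps$-close, $v\in\widehat K$ and $\lambda>0$. Then $P+\lambda\delta_v$ and $P'+\lambda\delta_v$ are $\eps$-close, and
\[\int_\R\big|S(\lambda\delta_{v+c}\mid P)-S(\lambda\delta_{v+c}\mid P')\big|\dd c\le4C\eps\int(1+\E)\dd(P+P').\]
\end{lem}
\begin{proof}
Let $g_t=Q_t^P$, with $g_t=-\infty$ for $t\le0$ and $g_t=+\infty$ for $t>|P|$. The quantiles of $P+\lambda\delta_v$ are $\med(g_{t-\lambda},v,g_t)$, which proves the first claim. The definition of $I$ makes sense, and gives $0$, when $a=-\infty$ or $b=+\infty$. We integrate
\[F(\med(g_{t-\lambda},v,g_t))=I(v;g_{t-\lambda},g_t)-F(v)+F(v\wedge g_t)+F(v\vee g_{t-\lambda})\]
over $t\in(0,|P|+\lambda]$ and obtain
\begin{equation}\label{eq:insert}
S(\lambda\delta_v\mid P)=\lambda F(v)-\int_0^{|P|}I(v;g_t,g_t)\dd t+\int_{\lambda\wedge|P|}^{|P|}I(v;g_{t-\lambda},g_t)\dd t.
\end{equation}
Suppose that $a\le b$ and $a'\le b'$ satisfy $\|a-a'\|_\infty\le\eps$ and $\|b-b'\|_\infty\le\eps$. Then $I(v+c;a',b')\ge I(v+c;a-\eps,b+\eps)$ by monotonicity. So the positive part of $I(v+c;a,b)-I(v+c;a',b')$ has integral at most $C\eps(1+\E(a)+\E(b))$, and the negative part obeys the same bound with $a',b'$. Apply this to both integrals in \eqref{eq:insert}, and use $\int\E\dd P^*\le\int\E\dd P$.
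\end{proof}

\subsection{Proof of Proposition~\ref{prop:exchange}}
By symmetry it suffices to prove ``$\le$'' in \eqref{eq:exchange}. We may assume $|\nu|=|\nu'|=1$, and we write $w=\bar\nu$ and $M=M_F$. Fix $\eps>0$. Choose lifts $P_1,P_1',P_2$ of $\nu,\nu',\rho$ such that
\[S(P_1)\le M(\nu)+\eps,\qquad S(P_1'+P_2)\le M(\nu'+\rho)+\eps.\]
After translating $P_1$ and $P_1'+P_2$, we may assume that $P_1$ and $P_1'$ both have barycentre $w$ in $\widehat D_b$. Let the integer $B$ bound the uniform norms of all their atoms and those of $P_2$. By Lemma~\ref{lem:sort} there is $\eta$, the inverse of an integer, such that $S(P_1'+P_2)$ changes by at most $\eps$ when each atom of $P_1'$ and each atom of $P_2$ is translated by its own constant in $[-\eta,\eta]$.

Let $R$ be a large integer, let $\eta/h$ be an integer, and put $B'=4B+4$. Consider
\[P=P_1[h,(0,R]],\qquad P'=P_1'[h,(0,R]],\qquad N=P_2[\eta,(B',R-B']].\]
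Write $N=\sum_{i=1}^k\lambda_i\delta_{v_i}$, with one index for each translate of each atom of $P_2$. For $c\in[0,\eta]^k$, set $N_c=\sum_i\lambda_i\delta_{v_i+c_i}$.

\emph{Step 1: inserting $N_c$ into $P$ or into $P'$ has nearly the same cost.} For $y\in[B,R-B]$,
\[P\{f:f(x)\le y\}=\int h\Big\lfloor\frac{y-f(x)}h\Big\rfloor P_1(\mathrm df)\in\big(y-w(x)-h,\ y-w(x)\big].\]
Consequently
\begin{equation}\label{eq:near}
w+t\le Q_t^P\le w+t+h\qquad\text{for }t\in[2B+1,R-2B-1],
\end{equation}
and the same holds for $P'$. Let $A$ and $A'$ be the parts of $P^*$ and $P'^*$ corresponding to this range of $t$. They are $h$-close.

The atoms of $N_c$ take values in $[3B+4,R-3B-3]$. By \eqref{eq:near} they lie between $Q^P_{2B+1}$ and $Q^P_{R-2B-1}$, so sorting $P^*+N_c$ does not affect $P^*-A$. Hence $S(N_c\mid P)=S(N_c\mid A)$, and likewise $S(N_c\mid P')=S(N_c\mid A')$. Insert the atoms of $N_c$ one at a time, and at the $i$-th step apply Lemma~\ref{lem:insert} in the variable $c_i$. Since $\int\E\dd A\le\int\E\dd P\le RB_K$, and similarly for $A'$, we get
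\[\int_{[0,\eta]^k}\big|S(N_c\mid P)-S(N_c\mid P')\big|\dd c\le C'h\]
with $C'$ independent of $h$. For each $R$ we may therefore fix $h$ and $c$ such that $S(N_c\mid P)\le S(N_c\mid P')+1$, that is,
\begin{equation}\label{eq:compare}
S(P+N_c)-S(P)\le S(P'+N_c)-S(P')+1.
\end{equation}

\emph{Step 2: the four terms.} Below, $O(1)$ is bounded independently of $R$, $h$ and $c$. The family $P+N_c$ is a lift of $R\nu+(R-2B')\rho$. By subadditivity,
\begin{gather*}
S(P+N_c)\ge RM(\nu+\rho)-O(1),\\
S(P)\le R(M(\nu)+\eps),\qquad S(P')\ge RM(\nu').
\end{gather*}
Finally, pair each $y\in h\Z\cap(B',R-B']$ with the smallest $y'\in\eta\Z$ such that $y'\ge y$. Group $h(P_1'+y)$ with the fraction $h/\eta$ of the part of $N_c$ coming from $P_2+y'$. Each group is $h$ times a translate of a perturbation of $P_1'+P_2$ allowed by the choice of $\eta$. What remains of $P'+N_c$ is a lift of $2B'\nu'$. Thus
\[S(P'+N_c)\le R\big(M(\nu'+\rho)+2\eps\big)+O(1).\]
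Insert these bounds in \eqref{eq:compare}, divide by $R$, and let $R\to\infty$ and then $\eps\to0$.\qed

\section{The decomposition}\label{sec:decomposition}
\subsection{Bounded functions}
Affine functionals are strongly local, because the two functions on the left of \eqref{eq:sub} add up to $u+v$. The next lemma uses this freedom to normalise a summand.

\begin{lem}\label{lem:HB}
If $L:D_b\to\R$ and $\E-L$ are convex, then $0\le L-\ell\le\E$ for some affine $\ell$.
\end{lem}
\begin{proof}
We may assume $L(0)=0$. On the symmetric convex set $D_b-D_b$, which is absorbing in its span, define
\[r(y)=\inf\{L(a)+(\E-L)(b):\ a,b\in D_b,\ a-b=y\}.\]
This function is convex and $r(0)=\inf\E=0$. It is finite, as $r(y)\ge-r(-y)$. The Hahn--Banach theorem gives a linear $\ell\le r$. Taking $b=0$ and then $a=0$ yields the two inequalities.
\end{proof}

\begin{prop}\label{prop:bounded}
There is a convex strongly local $L:D_b\to\R$ such that $0\le L\le\E$ and $\E-L$ is convex, with the following property. If $L':D_b\to\R$ is convex and strongly local, and $\E-L'$ is convex, then $L-L'$ is convex.
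\end{prop}
\begin{proof}
Consider the pairs $i=(K,n)$, where $K\subset D_b$ is a polytope and $n\ge1$, directed by inclusion in $K$ and by size in $n$. Choose $z_i$ in the relative interior of $K$, and put
\[\tau_i=\frac1{n(2+\E(z_i)+\|z_i\|_2)},\qquad u^i=(1-\tau_i)u+\tau_iz_i,\qquad F_i(u)=\E(u^i).\]
By convexity and lower semicontinuity, $F_i\to\E$ pointwise on $D_b$. Let $M(\nu)$ be the limit of $M_{F_i}(\nu)$ along an ultrafilter which contains all tails of the directed set. Then $M$ is positively homogeneous. It satisfies \eqref{eq:bounds} with $F=\E$, as well as \eqref{eq:inv}, and it satisfies \eqref{eq:exchange} for measures supported anywhere in $D_b$.

Let $V$ be the vector space of finitely supported signed measures on $D_b$, and let $V_0$ be the subspace of those with zero mass and zero first moment. For non-negative $\nu,\nu'$ with $\nu-\nu'\in V_0$, set
\[\Lambda(\nu-\nu')=M(\nu)-M(\nu').\]
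By \eqref{eq:exchange} this does not depend on the representation. It is also additive: if $\rho-\rho'\in V_0$, then
\begin{align*}
M(\nu+\rho)-M(\nu'+\rho')&=\big[M(\nu+\rho)-M(\nu'+\rho)\big]+\big[M(\nu'+\rho)-M(\nu'+\rho')\big]\\
&=\Lambda(\nu-\nu')+\Lambda(\rho-\rho').
\end{align*}
Thus $\Lambda$ is linear. Extend it linearly to $V$ and put $L(u)=\Lambda(\delta_u)$. For a probability measure $\nu$, evaluating $\Lambda$ at $\nu-\delta_{\bar\nu}$ gives
\begin{equation}\label{eq:ML}
M(\nu)=\int L\dd\nu+(\E-L)(\bar\nu).
\end{equation}
The lower bound in \eqref{eq:bounds} now says that $L$ is convex, and the upper bound says that $\E-L$ is convex. Identity \eqref{eq:inv} says that $L$ is strongly local. By Lemma~\ref{lem:HB} we may arrange $0\le L\le\E$ without affecting \eqref{eq:ML}.

Let $L'$ be as in the statement. We may again assume $0\le L'\le\E$. By convexity, $\limsup_iL'(u^i)\le L'(u)$, and the same holds for $\E-L'$. So $L'(u^i)\to L'(u)$ by \eqref{eq:sum}. The functional $u\mapsto L'(u^i)$ is strongly local, so sorting preserves its integral, by the proof of Lemma~\ref{lem:sort}. Applying Jensen's inequality to the remaining part of $F_i$, we find
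\[M_{F_i}(\nu)\ge\int L'(u^i)\,\nu(\mathrm du)+(\E-L')(\bar\nu^{\,i}).\]
Passing to the limit and comparing with \eqref{eq:ML} gives $\int(L-L')\dd\nu\ge(L-L')(\bar\nu)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Let $F$ be either $L$ or $\E-L$, with $L$ from Proposition~\ref{prop:bounded}. It is non-negative and submodular, and it vanishes on constants. In particular,
\begin{equation}\label{eq:subadd}
F(f\vee g)\le F(f)+F(g),\qquad F(f\wedge g)\le F(f)+F(g),
\end{equation}
and truncation does not increase $F$. The same is true of $\E$. For $f\in\widehat D$, put $T_kf=\med(-k,f,k)$ and extend $F$ by the non-decreasing limit
\[F(f)=\lim_{k\to\infty}F(T_kf).\]
This is unchanged when a constant $c$ is added to $f$, since $F(T_k(f+c))$ lies between $F(T_{k-|c|}f)$ and $F(T_{k+|c|}f)$. Call the two extensions $\Ec$ and $\Ej$. They add up to $\E$ by lower semicontinuity. As $T_k$ commutes with $\vee$ and $\wedge$, the functional $\Ec$ is strongly local and $\Ej$ is submodular.

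We check convexity on $D$. Let $w=\lambda u+(1-\lambda)v$ and $w_l=\lambda T_lu+(1-\lambda)T_lv$. Fix $k$, and for $l>2k$ set
\[\chi_l^+=T_k\big((u\vee v)-l+k\big),\qquad\chi_l^-=T_k\big((u\wedge v)+l-k\big).\]
By submodularity and lower semicontinuity,
\[\E(\chi_l^+)\le\E(u\vee v)-\E\big((u\vee v)\wedge(l-2k)\big)\to0\]
as $l\to\infty$, and similarly $\E(\chi_l^-)\to0$. Wherever $w\ne w_l$, we have $\chi_l^+=k$ or $\chi_l^-=-k$. Therefore
\[g_l:=(T_kw\vee\chi_l^+)\wedge\chi_l^-=(T_kw_l\vee\chi_l^+)\wedge\chi_l^-.\]
By \eqref{eq:subadd}, the first expression gives $\limsup_lF(g_l)\le F(T_kw)$ for both choices of $F$. Also $g_l=T_kw$ outside $\{|u|\vee|v|>l-2k\}$, so $g_l\to T_kw$ in $\Lt$. Lower semicontinuity of $\E$ and \eqref{eq:sum} yield $F(g_l)\to F(T_kw)$. The second expression then gives
\[F(T_kw)\le\liminf_lF(w_l)\le\lambda F(u)+(1-\lambda)F(v),\]
and we let $k\to\infty$.

If $L'$ is convex and strongly local, and $\Ej-L'$ is convex on $D_b$, then Proposition~\ref{prop:bounded} applied to $L+L'$ shows that $-L'$ is convex. So $\Ej$ is purely non-local, and we have a decomposition with the stated maximality property.

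Let $(L',N')$ be any decomposition. On $D_b$, the functional $L-L'$ is convex and strongly local, and $N'-(L-L')=\Ej$ is convex. Hence $L-L'$ is affine, and it vanishes at $0$. Finally, $L'(T_ku)\le L'(u)$ and $N'(T_ku)\le N'(u)$, while $\E(T_ku)\to\E(u)$. By \eqref{eq:sum}, $L'(u)=\lim_kL'(T_ku)$, so the decomposition is determined by its restriction to $D_b$.\qed

\subsection{Proof of Theorem~\ref{th:sym}}
From now on $\E$ is symmetric. A \emph{fold} is a map $t\mapsto c\pm|t-c'|$. We have
\[\sigma_{n+1}=2^{-n-2}-|\sigma_n-2^{-n-2}|,\qquad\sigma_n(t)=|t|\ \text{ for }|t|\le2^{-n-1}.\]
Thus, on any bounded interval, $\sigma_n$ is a finite composition of folds. By the normal contraction property, $\E(\sigma_n(u))$ is non-increasing in $n$. Denote its limit by $e(u)$.

We also record that thin slices have small energy. If $A_n\subset\R$ are intervals with lengths tending to $0$ and $p_n(t)=\int_0^t\mathbf 1_{A_n}$, then
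\begin{equation}\label{eq:thin}
\E(p_n(f))\to0\qquad\text{for all }f\in\widehat D.
\end{equation}
Indeed, after translating $A_n$ we may assume $f\in D$. Then \eqref{eq:BP} gives $\E(p_n(f))\le\E(f)-\E(f-p_n(f))$, and we use lower semicontinuity.

\emph{Step 1: bounded functions.} Let $f\in\widehat D_b$ and $t\in(0,1)$. Use Lemma~\ref{lem:I} with $F=\E$ and write $d(v,g)=I(v;g,g)$, which is symmetric in $v,g$. If $g'$ lies pointwise between $v$ and $g$, then
\[d(v,g')=I(v;g\wedge g',g\vee g')\le d(v,g).\]
Applying this twice gives $d(tf,-tf)\le d(f,-f)$. Since $d(f,-f)=2\E(f)-2\E(|f|)$, summing over successive folds yields
\begin{equation}\label{eq:radial}
0\le\E(\sigma_n(u))-\E(t\sigma_n(u))\le\E(u)-\E(tu),\qquad u\in D_b.
\end{equation}
Symmetric polytopes are cofinal, so in the proof of Proposition~\ref{prop:bounded} we may use only these, with $z_i=0$. By \eqref{eq:saw} and \eqref{eq:radial}, $M(\delta_u+\delta_{-u})=2e(u)$. So \eqref{eq:ML} gives $L(u)+L(-u)=2e(u)$. By maximality the odd function $L(u)-L(-u)$ is convex, hence linear. Thus $e$ differs from $L$ by a linear functional, and $0\le e\le\E$. We may therefore take $\Ec=e$ on $D_b$. Uniqueness follows from Theorem~\ref{th:main}, since a symmetric linear functional vanishes.

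\emph{Step 2: unbounded functions.} Let $u\in D$, and let $k,n$ be positive integers. Then
\[\sigma_n(u)=\sigma_n(T_ku)\vee\sigma_n(u-T_ku),\qquad\sigma_n(T_ku)=\sigma_n(u)\wedge\med(0,k-|u|,2^{-n}).\]
By \eqref{eq:subadd} and \eqref{eq:thin}, $e(T_ku)\le e(u)\le e(T_ku)+\E(u-T_ku)$. The last term is at most $\E(u)-\E(T_ku)$ by \eqref{eq:BP}, so it tends to $0$. This proves \eqref{eq:formula}. As $\sigma_l\circ\sigma_n=\sigma_l$ for $l\ge n$, we have $\Ec(\sigma_n(u))=\Ec(u)$, and hence $\Ej(\sigma_n(u))\to0$.

\emph{Step 3: proof of \eqref{eq:blind}.} Proposition~\ref{prop:exchange} with $z=0$ and $\tau=1-t$ shows that $M_\E$ satisfies \eqref{eq:exchange} for measures on $tD_b$. Let $\nu=\delta_{w+a}+\delta_{w-a}$, and let $\check\nu$ be its image under $u\mapsto-u$. We compute $M_\E(\nu+\check\nu)$ in two ways, using \eqref{eq:saw}. Exchanging $\nu$ for $2\delta_w$ and $\check\nu$ for $2\delta_{-w}$ gives $4e(w)+2M_\E(\nu)-4\E(w)$. Exchanging each pair of opposite atoms for $2\delta_0$ gives $2e(w+a)+2e(w-a)$. Hence
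\[\lim_n\big(\E(w+\sigma_n(a))+\E(w-\sigma_n(a))\big)=2\Ej(w)+\Ec(w+a)+\Ec(w-a).\]
By strong locality, $\Ec(w+f)+\Ec(w-f)$ is unchanged when a fold is applied to $f$. Subtracting the local parts gives \eqref{eq:blind}.\qed

\section{Integral representations}\label{sec:integral}
\subsection{Preliminaries}
In this section $\E$ is symmetric and regular. We regard $X_\partial$ as the one-point compactification of $X$, with $\partial$ isolated if $X$ is compact. By the normal contraction property, $\widehat\cC$ is a vector lattice which is stable under composition with Lipschitz functions. Truncating uniform approximations provides \emph{cutoffs}: if a compact set lies in an open set $O\subset X_\partial$, then some $\chi\in\widehat\cC$ with $0\le\chi\le1$ equals $1$ near the compact set and is supported in $O$.

Say that $f_k\to f$ \emph{strongly} in $\widehat\cC$ if $\E(\lambda(f_k-f))\to0$ for all $\lambda$. For instance, $(f-\eps)^+\to f^+$ strongly as $\eps\downarrow0$, by \eqref{eq:thin}.

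\begin{lem}\label{lem:strong}
If $F:\cC\to\R$ is convex and $0\le F\le\E$, then $F$ is continuous along strongly convergent sequences.
\end{lem}
\begin{proof}
For $t\in(0,1)$, convexity gives $F(f_k)\le tF(f/t)+o(1)$ and $F(tf)\le tF(f_k)+o(1)$. Let $k\to\infty$ and then $t\to1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:local}}
We localise with the functions $\sigma_n(u)\wedge\chi$. This device, and the uniqueness argument below, are due to Sasaya \cite{Sasaya} in the setting of strongly local $p$-energy forms. Convexity of the measures will come from applying Theorem~\ref{th:sym} to traces of $\E$.

\emph{Existence.} For an open set $O\subset X$, let
\[\E_O(u)=\inf\{\E(v)+\|v\|_2^2:\ v=u\text{ a.e.\ on }O\}.\]
This functional is l.s.c.\ by weak compactness. It satisfies \eqref{eq:BP}, because $\E+\|\cdot\|_2^2$ does and the operations in \eqref{eq:BP} are pointwise. By Theorem~\ref{th:sym},
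\[\Gamma_O(u)=\lim_n\E_O(\sigma_n(u))\]
is convex and symmetric on $\cC$. It is non-decreasing in $O$, and $0\le\Gamma_O\le\Ec$. It vanishes if $u$ equals an integer constant on $O$. Since $\Gamma_O(u)\le\Gamma_O(\lambda u)$ for $\lambda\ge1$, it vanishes whenever $u$ is constant on $O$.

If $\chi\in\cC$ is non-negative, equals $1$ on an open set $O'$ and is supported in $O$, then
\begin{equation}\label{eq:sandwich}
\Gamma_{O'}(u)\le\liminf_n\Ec(\sigma_n(u)\wedge\chi)\le\limsup_n\Ec(\sigma_n(u)\wedge\chi)\le\Gamma_O(u).
\end{equation}
For the first inequality, $\sigma_n(u)\wedge\chi$ is a competitor for $\E_{O'}(\sigma_n(u))$. It tends to $0$ in $\Lt$, and its non-local energy is at most $\Ej(\sigma_n(u))+\E(\chi\wedge2^{-n})$, which tends to $0$. For the last inequality, any competitor $v$ for $\E_O(\sigma_n(u))$ satisfies $\sigma_n(u)\wedge\chi=v^+\wedge(\chi\wedge2^{-n})$. The energy of this function is at most $\E(v)+\E(\chi\wedge2^{-n})$.

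Set $\mu_u(O)=\sup\{\Gamma_{O'}(u):O'\Subset O\}$. This set function is increasing and inner regular, and it vanishes on $\emptyset$. For $g=\sigma_n(u)$ and cutoffs $\chi_1,\chi_2\in\cC$, strong locality gives
\[\Ec\big(g\wedge(\chi_1\vee\chi_2)\big)+\Ec(g\wedge\chi_1\wedge\chi_2)=\Ec(g\wedge\chi_1)+\Ec(g\wedge\chi_2).\]
Together with \eqref{eq:sandwich}, this shows that $\mu_u$ is subadditive on open sets and additive on disjoint ones. By the De Giorgi--Letta criterion \cite[Theorem 1.53]{AFP}, these properties imply that $\mu_u$ extends to a Borel measure. Taking $\chi=1$ on $\supp u$ in \eqref{eq:sandwich} gives $\mu_u(X)=\Ec(u)$. Convexity and symmetry in $u$ hold on open sets by construction, and on Borel sets by outer regularity.

The functions $u_k=u-\med(c-1/k,u,c+1/k)$ converge strongly to $u$, by \eqref{eq:thin}, and each is constant near $A=\{u=c\}$. Lemma~\ref{lem:strong} gives $\mu_u(A)=\lim_k\mu_{u_k}(A)=0$. Now let $A\subset\{u-v=c\}$ be a Borel set. For $t\in(0,1)$,
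\[\mu_{tu}(A)\le t\mu_v(A)+(1-t)\mu_{t(u-v)/(1-t)}(A)=t\mu_v(A).\]
Letting $t\to1$ and exchanging $u$ and $v$, we get $\mu_u(A)=\mu_v(A)$.

\emph{Uniqueness.} For any family with the stated properties and any non-negative $\chi\in\cC$,
\[\Ec(\sigma_n(u)\wedge\chi)=\mu_u\big(\{\chi>0,\ \sigma_n(u)\le\chi\}\big)+\mu_\chi\big(\{0<\chi<\sigma_n(u)\}\big).\]
The right-hand side tends to $\mu_u(\{\chi>0\})$, and every open set is an increasing union of sets $\{\chi>0\}$.

\emph{The Euclidean case.} By locality, each $\xi\in\R^d$ defines a Radon measure $\mu^\xi$ which agrees with $\mu_v$ on any open set where $v\in\cC$ equals $\xi\cdot x$. It is convex and even in $\xi$. Let $\mu$ be a finite measure with $\mu^\xi\ll\mu$ for all $\xi\in\mathbb Q^d$, and let $\Psi(\cdot,\xi)$ be the densities. For $\mu$-a.e.\ $x$, the function $\Psi(x,\cdot)$ is convex over $\mathbb Q$, so it extends to a convex function on $\R^d$. Its supremum over a cube is attained at a vertex, and is therefore locally $\mu$-integrable. By continuity in $\xi$, we obtain an integrand with $\mu^\xi=\Psi(\cdot,\xi)\mu$ for all $\xi$.

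Fix $u\in C_c^\infty(X)$, an open set $O$ with $\supp u\subset O\Subset X$, and $\chi\in C_c^\infty(X)$ equal to $1$ on $O$. Any polynomial $q$ is a finite sum $\sum_jq_j(\xi_j\cdot x)$, where the $q_j$ are polynomials in one variable. In $\sum_jq_j(\chi\,\xi_j\cdot x)$, replace each $q_j$ by its piecewise affine interpolation on a fine grid. By the normal contraction property, these approximations converge strongly. On $O$, each of them is affine on the pieces of a finite Borel partition, and their slopes converge uniformly to $\nabla q$. Locality and Lemma~\ref{lem:strong} give
\[\mu_{\chi q}(O)=\int_O\Psi(x,\nabla q)\dd\mu.\]
Finally, choose polynomials $q^{(k)}$ converging to $u$ with all derivatives on $\supp\chi$. On the Fr\'echet space of smooth functions supported in $\supp\chi$, the functional $\E$ is finite, convex and l.s.c., hence continuous. So $\chi q^{(k)}\to u$ strongly, and we pass to the limit. Since $u=0$ outside $O$, this proves the formula.\qed

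\subsection{Proof of Theorem~\ref{th:jump}}
Supports are now taken in $X_\partial$. With this convention, \eqref{eq:three} says that third differences vanish in any three directions of $\widehat\cC$ with pairwise disjoint supports. Likewise, the condition in the first assertion says that $\E$ is additive on pairs in $\widehat\cC$ with disjoint supports. By Theorem~\ref{th:local},
\begin{equation}\label{eq:second}
\Delta_f\Delta_g\Ec(w)=0\qquad\text{if }f,g\in\widehat\cC\text{ have disjoint supports}.
\end{equation}
For $f\in\widehat\cC$, the functions $a_\eps=(f-\eps)^+$ and $b_\eps=(-f-\eps)^+$ have disjoint supports. Lemma~\ref{lem:strong} gives
\begin{equation}\label{eq:fold}
\E(f)-\E(|f|)=\lim_{\eps\downarrow0}\big(\E(a_\eps-b_\eps)-\E(a_\eps+b_\eps)\big).
\end{equation}
If $\E$ is additive on disjoint supports, then folds preserve $\E$ by \eqref{eq:fold}, so $\Ej=0$ on $\cC$. The converse is \eqref{eq:second}. This proves the first assertion.

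If \eqref{eq:BD} holds, then \eqref{eq:three} follows from \eqref{eq:second}, since two points of $X_\partial$ cannot meet three disjoint supports. We now assume \eqref{eq:three} and prove \eqref{eq:BD}. We construct a measure on regions between graphs, as in Kindler's proof of the Daniell--Stone theorem \cite{Kindler}.

\emph{Step 1: a measure on pairs of points and levels.} Let $U,V$ be disjoint open subsets of $X_\partial$, and let $\cC_U$ consist of the elements of $\widehat\cC$ supported in $U$. For $a\le a'$ in $\cC_U$, put
\[[a,a')=\{(x,s)\in U\times\R:\ a(x)\le s<a'(x)\}.\]
These sets form a semiring. Thanks to cutoffs, they generate the Borel $\sigma$-algebra of $U\times\R$. For $b\le b'$ in $\cC_V$, we wish to define
\begin{equation}\label{eq:J}
\cJ\big([a,a')\times[b,b')\big)=-\Delta_{a'-a}\Delta_{b'-b}\E(a+b).
\end{equation}
The right-hand side is non-negative by submodularity.

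Fix $b,b'$ and let $G(a)=\E(a+b)-\E(a+b')$. For $a_1,a_2\in\cC_U$, apply \eqref{eq:three} at $(a_1\wedge a_2)+b$ in the directions $(a_1-a_2-\eps)^+$, $(a_2-a_1-\eps)^+$ and $b'-b$. Letting $\eps\downarrow0$ gives
\[G(a_1\vee a_2)+G(a_1\wedge a_2)=G(a_1)+G(a_2).\]
Thus $G$ is a modular function on the lattice of subgraphs $\{s<a(x)\}$. A modular function on a lattice of sets extends to a finitely additive function on the generated ring \cite{Pettis}. The same argument applies in the second variable. Hence \eqref{eq:J} is well defined and additive in each factor, and therefore finitely additive on the product semiring.

The compact set $\{a(x)\le s\le a'(x)-\eps\}$ lies in $[a,a')$ and contains $[a,a+(a'-a-\eps)^+)$. By Lemma~\ref{lem:strong}, shrinking both factors in this way changes \eqref{eq:J} by $o(1)$. This inner approximation by compact sets implies countable additivity. So $\cJ$ extends uniquely to a Radon measure on $(U\times\R)\times(V\times\R)$. By uniqueness, these measures agree on overlaps. They define a Radon measure $\cJ$ on $\{(x,s,y,t):x\ne y\}$.

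\emph{Step 2: symmetries.} Let $\chi\in\cC_U$ and $\chi'\in\cC_V$ equal $1$ near the supports of $a'-a$ and $b'-b$ respectively. Translating the rectangle in \eqref{eq:J} by $c$ in both $s$ and $t$ replaces the base point $a+b$ by $a+b+c(\chi+\chi')$. The support of $\chi+\chi'-1$ is disjoint from those of $a'-a$ and $b'-b$, so \eqref{eq:three} shows that the measure of the rectangle is unchanged. Consequently, in the variables $r=s-t$ and $t$,
\[\cJ=N(\mathrm dx,\mathrm dy,\mathrm dr)\dd t\]
for a Radon measure $N$. In particular, the sets $\{s=a(x)\}$ and $\{t=b(y)\}$ are null. The symmetry of $\E$ now shows that $N$ is invariant under $r\mapsto-r$. By \eqref{eq:J}, it is then also invariant under exchanging $x$ and $y$.

Disintegrate $N=J(\mathrm dx,\mathrm dy)\rho_{x,y}(\mathrm dr)$, where $J$ is finite and symmetric and the $\rho_{x,y}=\rho_{y,x}$ are even Radon measures. Let $\psi(x,y,\cdot)$ be the even convex function which vanishes at $0$ and has second derivative $\rho_{x,y}$.

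\emph{Step 3: summing over folds.} Write $\psi[f]=\psi(x,y,f(x)-f(y))$ for $f\in\widehat\cC$. The expression under the limit in \eqref{eq:fold} equals $\cJ([0,a_\eps)\times[-b_\eps,b_\eps))$. By monotone convergence and Step 2,
\begin{align*}
\E(f)-\E(|f|)&=\iint\Big(\psi\big(x,y,f^+(x)+f^-(y)\big)-\psi\big(x,y,f^+(x)-f^-(y)\big)\Big)\dd J\\
&=\frac12\iint\big(\psi[f]-\psi[|f|]\big)\dd J.
\end{align*}
For the second equality, note that the first integrand vanishes unless $f(x)>0>f(y)$, and use the symmetry of $J$. Summing over successive folds gives
\[\E(u)-\E(\sigma_n(u))=\frac12\iint\big(\psi[u]-\psi[\sigma_n(u)]\big)\dd J,\qquad u\in\cC.\]
The integrand is non-negative and increases to $\psi[u]$. By Theorem~\ref{th:sym}, $\Ej(u)=\frac12\iint\psi[u]\dd J$, where the integral is over pairs of distinct points of $X_\partial$. Separating the pairs which contain $\partial$ gives \eqref{eq:BD}, with $\kappa=J(\cdot\times\{\partial\})$ and $\psi_0=\psi(\cdot,\partial,\cdot)$.

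Finally, take any representation \eqref{eq:BD} and view its last term as a jump to $\partial$. By \eqref{eq:second}, the measure $J(\mathrm dx,\mathrm dy)\,\partial_r^2\psi(x,y,\mathrm dr)\dd t$ satisfies \eqref{eq:J}, so it equals $\cJ$. Integrating twice in $r$ gives uniqueness.\qed

\section{Future directions}\label{sec:future}
We have not addressed the lower semicontinuity of the two parts in $\Lt$. It would be useful to know when they are restrictions of non-bilinear Dirichlet forms, so that each has its own gradient flow. The integral representations are proved for symmetric forms and continuous functions. An extension to non-symmetric forms has to deal with the linear ambiguity of Theorem~\ref{th:main} at the level of measures.

When three-body interactions are present, \eqref{eq:formula} and \eqref{eq:fold} still express $\Ej$ through interactions between functions with disjoint supports, but Theorem~\ref{th:jump} rules out a double integral. One may ask whether the vanishing of differences of order $k+1$ characterises integrals over $k$-tuples of points.

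\end{document}
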